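# A short existence proof for the Cahn–Hilliard–Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Rocca, Schimperna and Signori on global weak solutions of the Cahn–Hilliard–Keller–Segel system. We discretize time and use the unknown $u=\sigma e^{\chi(1-\varphi)}$. Each time step then consists of two monotone elliptic equations, solved one after the other, and one energy inequality gives the required compactness. The same argument removes the lower bounds on the logistic exponent and allows the logistic damping to vanish.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain with outer normal $\nu$. Let $T>0$ and $Q=\Omega\times(0,T)$. Put
$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad X=W^{1,\infty}(\Omega).$$
We write $\int$ for $\int_\Omega$, $\bar v$ for the mean of $v$, $\|\cdot\|_\ell$ for the $L^\ell(\Omega)$ norm, and $\|\cdot\|=\|\cdot\|_2$.

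For constants $\chi>0$ and $\lambda\ge0$, consider
$$
\begin{aligned}
&\varphi_t-\operatorname{div}\big(m(\varphi,\sigma)\nabla\mu\big)=S(\varphi,\sigma),\\
&\mu=-\Delta\varphi+\xi-\lambda\varphi-\chi\sigma,\qquad \xi\in\partial F_1(\varphi),\\
&\sigma_t-\operatorname{div}\big(n(\varphi,\sigma)\,\sigma\nabla(\ln\sigma+\chi(1-\varphi))\big)=b(\varphi,\sigma),
\end{aligned}\tag{1}
$$
with no-flux boundary conditions. We make the following assumptions, in which $h,\alpha,\kappa,m,n$ are continuous for $r\in[-1,1]$, $s\ge0$.

* **(H1)** $F_1:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, finite on $(-1,1)$, infinite outside $[-1,1]$, and $F_1(0)=0$.
* **(H2)** $S(r,s)=-\gamma r+h(r,s)$, where $\gamma\ge0$ and $|h|\le\theta\gamma$ for some $\theta\in[0,1)$.
* **(H3)** $b(r,s)=\alpha(r,s)s-\kappa(r)s^p$, where $\alpha$ is bounded, $\kappa\ge0$ and $1<p\le2$.
* **(H4)** $0<m_0\le m,n\le M$.
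* **(H5)** $\varphi_0\in V$, $F_1(\varphi_0)\in L^1(\Omega)$, $|\bar\varphi_0|<1$, $\sigma_0\ge0$ and $\sigma_0\ln\sigma_0\in L^1(\Omega)$.

Set $q=\max\{p,1+2/d\}$ if $\min\kappa>0$, and $q=1+2/d$ otherwise. Thus $1<q\le2$. Let $q'$ be the conjugate exponent.

**Theorem 1.** *Under (H1)–(H5) there are functions $\varphi,\mu,\xi,\sigma$ with the following properties.*

**(a)** *We have $|\varphi|\le1$ and $\sigma\ge0$ a.e., and*
$$
\begin{gathered}
\varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^q(0,T;W^{2,q}(\Omega)),\quad \mu\in L^2(0,T;V),\quad \xi\in L^q(Q),\\
\sigma\in W^{1,1}(0,T;X^*)\cap L^1(0,T;W^{1,1}(\Omega))\cap L^q(Q),\\
F_1(\varphi),\ \sigma,\ \sigma\ln\sigma\in L^\infty(0,T;L^1(\Omega)),\qquad \sigma\nabla\varphi,\ \kappa(\varphi)\sigma^p\ln\sigma\in L^1(Q),\\
\sigma^{1/2}\nabla\big(\ln\sigma+\chi(1-\varphi)\big):=2\nabla\sqrt\sigma-\chi\sqrt\sigma\,\nabla\varphi\in L^2(Q).
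\end{gathered}
$$

**(b)** *The second line of (1) holds a.e. in $Q$, $\partial_\nu\varphi=0$ in the sense of traces, $\varphi(0)=\varphi_0$ and $\sigma(0)=\sigma_0$. For a.e. $t$ and all $v\in V$, $w\in X$,*
$$\langle\varphi_t,v\rangle+\int m\nabla\mu\cdot\nabla v=\int Sv,\tag{2}$$
$$\langle\sigma_t,w\rangle+\int n(\nabla\sigma-\chi\sigma\nabla\varphi)\cdot\nabla w=\int bw.\tag{3}$$
*Here and below, coefficients are evaluated at $(\varphi,\sigma)$.*

**(c)** *Suppose also that $n\in C^1$ and $|\partial_rn|\le M$. Put*
$$N(r,s)=\int_0^sn(r,y)\,dy,\qquad n_1=\partial_rN,\qquad \mathcal W_q=\{w\in X\cap W^{2,q'}(\Omega):\partial_\nu w=0\}.$$
*Then $\sigma\in C([0,T];\mathcal W_q^*)$, and for every $t\in[0,T]$ and $w\in C^1([0,T];\mathcal W_q)$,*
$$
\begin{aligned}
\langle\sigma(t),w(t)\rangle&-\int_0^t\!\!\int\big(N\Delta w+(n_1+\chi\sigma n)\nabla\varphi\cdot\nabla w\big)\\
&=\langle\sigma_0,w(0)\rangle+\int_0^t\langle\sigma,w_t\rangle+\int_0^t\!\!\int bw.
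\end{aligned}\tag{4}
$$

**(d)** *If $q=2$, then $\sqrt\sigma\in L^2(0,T;V)$.*

### Relation to the original theorem

Theorem 2.1 of Rocca, Schimperna and Signori [1] concerns the case
$$\alpha=\kappa_0\beta(r),\qquad \kappa=\kappa_\infty\beta(r)>0\ \text{ on }[-1,1],$$
with Lipschitz coefficients and $n$ as in (c). It requires $p\ge3/2$ if $d=2$, and $p\ge8/5$ if $d=3$. Its hypotheses imply (H1)–(H5), after subtracting the constant $F_1(0)$ from $F_1$.

In that case $q\ge p$, so the test space $\mathcal W_p$ of [1] embeds in $\mathcal W_q$. Also $q=2$ when $p=2$. Hence (a)–(d) contain every conclusion of that theorem, with $F(\varphi)=F_1(\varphi)-\lambda\varphi^2/2$ and $f(\varphi)=\xi-\lambda\varphi$.

As in [1], the monotone part of $f$ is the subdifferential $\partial F_1$. If $F_1$ is differentiable on $(-1,1)$ and $|F_1'|\to\infty$ at $\pm1$, as for the logarithmic potential, the inclusion means that $|\varphi|<1$ and $\xi=F_1'(\varphi)$ a.e.

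### Previous proofs

The free energy is coercive because $|\varphi|\le1$. Regularizing $F_1$ destroys this bound, and the known constructions must compensate for the loss.

* The proof in [1] regularizes $F_1$ and truncates $\sigma$ at matched rates. Solvability of the resulting system, through a further regularization and a Galerkin scheme, is only sketched. The restrictions on $p$ arise in estimating $\sigma\nabla\varphi$. Separate arguments remove the truncation and establish continuity in time.
* Giorgini, He and Wu [2] give a complete construction for an extension with fluid flow, for $p=2$ and $n\equiv1$. They combine an exponentially growing approximation of $F_1$, a $4$-Laplacian regularization and a semi-Galerkin scheme.
* Agosti and Signori [3] treat a related multi-species model by a Galerkin scheme with further regularizations.
* Lasarzik, Rocca and Schimperna [4] prove existence without logistic damping, in a class with $\Delta\varphi\in L^1(Q)$. They take $m=n=1$, $S=0$, the logarithmic potential, and $\sigma_0>0$ with $\ln\sigma_0$ slightly better than integrable. They start from the existence theorem of [5] for a modified chemotactic sensitivity and pass to the limit using an equation for $\ln\sigma$. They also prove an entropy inequality and weak–strong uniqueness, which we do not address.

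### What is new

The main contribution is the proof. The evolution is approximated with one parameter, the time step, and the discrete solutions satisfy $|\varphi|\le1$ and $\sigma>0$ exactly. No coupled approximate system has to be solved, and no existence theorem for an evolution equation is used.

The key is the variable $u=\sigma e^{\chi(1-\varphi)}$. With $a=e^{-\chi(1-\varphi)}\in[e^{-2\chi},1]$,
$$\sigma\nabla\big(\ln\sigma+\chi(1-\varphi)\big)=a\nabla u,\qquad \sigma\big|\nabla\big(\ln\sigma+\chi(1-\varphi)\big)\big|^2=4a|\nabla\sqrt u|^2 .$$
The first identity makes the step for $\sigma$ uniformly elliptic. The second makes the energy dissipation an $H^1$ bound for $\sqrt u$, which gives compactness without help from the damping. Consequently the full range $p\in(1,2]$, arbitrary $\kappa\ge0$, and the exponent $q\ge1+2/d$ need no extra argument.

The individual devices are known. The variable $u$ is Slotboom's [6], and Liu, Wang and Zhou [7] used it to discretize the Keller–Segel equations. The convex–concave splitting goes back to Elliott–Stuart [8] and Eyre. Lemma 3 is classical, and its $L^\ell$ estimate follows Brezis–Strauss [9]. Lemma 4 is a variant of the mean-value estimate of Kenmochi, Niezgódka and Pawłow [10]. The energy, the confinement of $\bar\varphi$, and the use of $\sigma^p\ln\sigma$ for uniform integrability come from [1].

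## 2. Preliminaries

The constants $c,C>0$ depend only on the data, never on the time step. Besides the Poincaré inequality and the Sobolev and Rellich embeddings, we use the following textbook facts.

**(T1) Minty–Browder** [11, Ch. III]. A continuous monotone map $A:V\to V^*$ has a zero if $\langle Av,v\rangle>0$ whenever $\|v\|_V$ is sufficiently large.

**(T2) Neumann regularity** [12, Ch. 2]. For $g\in H$, the weak solution of $-\Delta v+v=g$, $\partial_\nu v=0$ lies in $H^2(\Omega)$, and $\|v\|_{W^{2,\ell}}\le C_\ell\|g\|_\ell$ for $1<\ell\le2$.

**(T3) Aubin–Lions–Simon** [13, Thm. 5]. A bounded family in $L^1(0,T;W^{1,1}(\Omega))$ is relatively compact in $L^1(Q)$ if $\|f(\cdot+\delta)-f\|_{L^1(0,T-\delta;X^*)}\to0$ uniformly over the family as $\delta\to0$. For a step function, this norm is at most $\delta$ times the sum of the $X^*$ norms of its jumps.

**(T4) Gagliardo–Nirenberg.**
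$$\|v\|_{2+4/d}^{2+4/d}\le C\|v\|_V^2\|v\|^{4/d},\qquad \|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2}.$$

**(T5) Chain rule.** A $C^1$ function of finitely many $W^{1,1}$ functions lies in $W^{1,1}$, with the expected gradient, provided it and that gradient are integrable. This follows from absolute continuity on lines.

The singular potential is handled by the next three lemmas. The first two are standard, and we prove them for completeness.

**Lemma 2.** *On $\Omega$ or on $Q$, suppose that $\xi_j\in\partial F_1(v_j)$ a.e., $v_j\to v$ a.e., and $\xi_j\rightharpoonup\xi$ in $L^\ell$, where $1<\ell\le 2$. Then $\xi\in\partial F_1(v)$ a.e.*

*Proof.* Since $|v_j|\le1$, we have $v_j\to v$ in $L^{\ell'}$. For rational $r\in[-1,1]$, integrate
$$F_1(v_j)+\xi_j(r-v_j)\le F_1(r)$$
over an arbitrary measurable set and apply Fatou's lemma. This gives $F_1(v)+\xi(r-v)\le F_1(r)$ a.e. Continuity of $F_1$ on $(-1,1)$ extends the inequality to all $r$. ∎

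Put $G(v)=\frac12\|v\|^2+\frac12\|\nabla v\|^2+\int F_1(v)\ge0$.

**Lemma 3.** *For each $g\in H$ there is a unique pair $(\varphi,\xi)\in H^2(\Omega)\times H$ with*
$$-\Delta\varphi+\varphi+\xi=g,\qquad \partial_\nu\varphi=0,\qquad \xi\in\partial F_1(\varphi)\ \text{ a.e.}$$
*The map $R:g\mapsto\varphi$ is monotone and Lipschitz on $H$. Moreover $|\varphi|\le1$, and*
$$\|\varphi\|_{W^{2,\ell}}+\|\xi\|_\ell\le C_\ell\|g\|_\ell\qquad(1<\ell\le2),\tag{5}$$
$$G(\varphi)+\int g(v-\varphi)\le G(v)\qquad(v\in V).\tag{6}$$

*Proof.* Let $f_\varepsilon$ be the Yosida approximation of $\partial F_1$. It is Lipschitz and nondecreasing, $f_\varepsilon(0)=0$, and $f_\varepsilon(r)\in\partial F_1(r-\varepsilon f_\varepsilon(r))$. By (T1), the Neumann problem
$$-\Delta\varphi_\varepsilon+\varphi_\varepsilon+\xi_\varepsilon=g,\qquad \xi_\varepsilon=f_\varepsilon(\varphi_\varepsilon),$$
has a weak solution.

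Test it with $\xi_\varepsilon(\xi_\varepsilon^2+\delta)^{(\ell-2)/2}$. This is a nondecreasing Lipschitz function of $\varphi_\varepsilon$ vanishing at $0$, so the first two terms contribute nonnegatively. Letting $\delta\to0$ and using Hölder's inequality gives $\|\xi_\varepsilon\|_\ell\le\|g\|_\ell$. By (T2), estimate (5) holds uniformly in $\varepsilon$.

Along a subsequence, $(\varphi_\varepsilon,\xi_\varepsilon)\rightharpoonup(\varphi,\xi)$ in $H^2(\Omega)\times H$ and $\varphi_\varepsilon-\varepsilon\xi_\varepsilon\to\varphi$ a.e. By Lemma 2 the limit is a solution. It satisfies (5), and the inclusion forces $|\varphi|\le1$.

For two solutions, monotonicity of $\partial F_1$ gives
$$\|\varphi_1-\varphi_2\|_V^2\le\int(g_1-g_2)(\varphi_1-\varphi_2).$$
This proves uniqueness and the claims about $R$. Testing the equation with $v-\varphi$ and using convexity gives (6). ∎

Fix $\rho=\max\{\theta,|\bar\varphi_0|\}<1$. The next inequality will give both solvability of the Cahn–Hilliard step and the bound on $\mu$.

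**Lemma 4.** *Let $\mu\in V$, $g\in H$ and $\varphi=R(\mu+g)$. If $|\psi|\le1$ a.e. and $|\bar\psi|\le\rho$, then*
$$c\|\mu\|_V\le\int\mu(\varphi-\psi)+C\big(1+\|g\|_1+\|\nabla\mu\|\big).\tag{7}$$

*Proof.* Let $r_0=(1+\rho)/2$. Apply (6), with datum $\mu+g$, to the two constants $v=\pm r_0$. Since $G(\varphi)\ge0$,
$$r_0\Big|\int\mu\Big|\le\int\mu\varphi+2\|g\|_1+C.$$
By Poincaré's inequality,
$$\int\mu\psi\le\rho\Big|\int\mu\Big|+C\|\nabla\mu\|.$$
Add the two inequalities, and use $r_0>\rho$ and $\|\mu\|_V\le C(|\int\mu|+\|\nabla\mu\|)$. ∎

## 3. The scheme

Let $\tau=T/K$, where the integer $K$ is so large that $\tau\le1$, $\tau\gamma\le1$ and $\tau\sup|\alpha|\le\frac12$. Call $(\varphi,\sigma)\in V\times H$ *admissible* if
$$G(\varphi)<\infty,\qquad |\bar\varphi|\le\rho,\qquad \operatorname{ess\,inf}\sigma>0.$$
We start from the admissible pair
$$\varphi^0=\varphi_0,\qquad \sigma^0=\min\{\max\{\sigma_0,\tau\},1/\tau\}.$$
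Pointwise, $\sigma^0$ lies between $\sigma_0$ and $1$. Also $\sigma^0\to\sigma_0$ in $L^1(\Omega)$ as $\tau\to0$.

Suppose that $(\hat\varphi,\hat\sigma)=(\varphi^{k-1},\sigma^{k-1})$ is admissible. A hat on a coefficient means evaluation at this pair. In particular,
$$\hat a=e^{-\chi(1-\hat\varphi)}\in[e^{-2\chi},1].$$

First find $u\in V$ such that, with $\sigma=\hat au$,
$$\int\frac{\sigma-\hat\sigma}{\tau}\,w+\int\hat n\hat a\nabla u\cdot\nabla w=\int(\hat\alpha\sigma-\hat\kappa\sigma^p)w\qquad(w\in V).\tag{8}$$
Then find $\mu\in V$ such that, with $g=(1+\lambda)\hat\varphi+\chi\sigma$ and $\varphi=R(\mu+g)$,
$$\int\frac{\varphi-\hat\varphi}{\tau}\,v+\int\hat m\nabla\mu\cdot\nabla v=\int\hat Sv\qquad(v\in V).\tag{9}$$
By the definition of $R$,
$$-\Delta\varphi+\varphi+\xi=\mu+(1+\lambda)\hat\varphi+\chi\sigma,\qquad\partial_\nu\varphi=0,\qquad\xi\in\partial F_1(\varphi).\tag{10}$$

**Lemma 5.** *Problems (8) and (9) have solutions with $\operatorname{ess\,inf}u>0$, and the new pair $(\varphi^k,\sigma^k):=(\varphi,\sigma)$ is admissible.*

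*Proof.* For (8), put
$$P(x,s)=(1-\tau\hat\alpha)\hat as+\tau\hat\kappa(\hat as_+)^p.$$
This function is increasing in $s$, with $sP\ge cs^2$ and $|P|\le C(|s|+|s|^p)$. Since $V\subset L^4(\Omega)$ and $p\le2$, the operator
$$\langle A_1u,w\rangle=\int\big(P(x,u)-\hat\sigma\big)w+\tau\int\hat n\hat a\nabla u\cdot\nabla w$$
is continuous, monotone and coercive. By (T1) it has a zero $u$.

Choose $\varepsilon>0$ with $P(x,\varepsilon)<\hat\sigma$ a.e. Testing with $w=(\varepsilon-u)_+$ gives
$$\int\big(\hat\sigma-P(x,u)\big)w+\tau\int\hat n\hat a|\nabla w|^2=0.$$
The first integrand is positive wherever $w>0$. Hence $u\ge\varepsilon$, and $u$ solves (8).

For (9), put $\psi=\hat\varphi+\tau\hat S=(1-\tau\gamma)\hat\varphi+\tau\hat h$. By (H2), $|\psi|\le1$ and $|\bar\psi|\le\rho$. The operator
$$\langle A_2\mu,v\rangle=\int\big(R(\mu+g)-\psi\big)v+\tau\int\hat m\nabla\mu\cdot\nabla v$$
is continuous and monotone by Lemma 3. By (7),
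$$\langle A_2\mu,\mu\rangle\ge c\|\mu\|_V+\tau m_0\|\nabla\mu\|^2-C\big(1+\|g\|_1+\|\nabla\mu\|\big),$$
which is positive for large $\|\mu\|_V$. So (T1) gives a solution of (9). Taking $v=1$ in (9) gives $\bar\varphi=\bar\psi$, and (6) gives $G(\varphi)<\infty$. ∎

## 4. The energy estimate

We keep the notation of a single step. Taking $w=1$ in (8) gives $(1-\tau\sup|\alpha|)\int\sigma\le\int\hat\sigma$. By iteration, $\|\sigma^k\|_1\le C$ for all $k\le K$, and hence $\|g\|_1\le C$. Lemma 4 with $\psi=\varphi$ now yields
$$\|\mu\|_V\le C(1+\|\nabla\mu\|).\tag{11}$$

Let $\eta(s)=s\ln s-s+1$. Up to an additive constant, the free energy is
$$E(\varphi,\sigma)=G(\varphi)+\int\Big(\frac{1+\lambda}2(1-\varphi^2)+\eta(\sigma)+\chi\sigma(1-\varphi)\Big).$$
On admissible pairs, all its terms are finite and nonnegative.

**The step for $\sigma$.** Since $\operatorname{ess\,inf}u>0$, both $z=\sqrt u$ and $\ln u=\ln\sigma+\chi(1-\hat\varphi)$ belong to $V$. Convexity of $\eta$ and (8) with $w=\ln u$ give
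$$
\begin{aligned}
E(\hat\varphi,\sigma)-E(\hat\varphi,\hat\sigma)&\le\int(\sigma-\hat\sigma)\ln u\\
&=-4\tau\int\hat n\hat a|\nabla z|^2+\tau\int(\hat\alpha\sigma-\hat\kappa\sigma^p)\ln u .
\end{aligned}
$$
Because $\ln\sigma\le\ln u\le\ln\sigma+2\chi$, the last integral is controlled by
$$|\sigma\ln u|\le C(1+\eta(\sigma)),\qquad \sigma^p\ln u\ge\sigma^p|\ln\sigma|-1.$$

**The step for $\varphi$.** The function $E(\cdot,\sigma)-G$ is concave, with derivative $-g$ at $\hat\varphi$. By (6), $G(\varphi)-G(\hat\varphi)\le\int(\mu+g)(\varphi-\hat\varphi)$. Using (9) with $v=\mu$, then (11) and the boundedness of $\hat S$, we obtain
$$
\begin{aligned}
E(\varphi,\sigma)-E(\hat\varphi,\sigma)&\le\int\mu(\varphi-\hat\varphi)=-\tau\int\hat m|\nabla\mu|^2+\tau\int\hat S\mu\\
&\le-\frac{\tau m_0}2\|\nabla\mu\|^2+C\tau .
\end{aligned}
$$

**Adding the two steps.** With $E_k=1+E(\varphi^k,\sigma^k)$, we have shown
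$$E_k+c\tau\Big(\|\nabla\mu\|^2+\|\nabla z\|^2+\int\hat\kappa\sigma^p|\ln\sigma|\Big)\le E_{k-1}+C_0\tau E_k.\tag{12}$$
Since $\eta(\sigma^0)\le\eta(\sigma_0)$, we have $E_0\le C$. For $C_0\tau\le\frac12$, iteration gives $E_k\le e^{2C_0T}E_0\le C$. Summing (12) over $k$ then bounds the total dissipation.

Let $\varphi_\tau,\sigma_\tau,\mu_\tau,\xi_\tau,z_\tau,\hat\varphi_\tau,\hat\sigma_\tau,\hat a_\tau,\dots$ be the step functions whose values on $((k-1)\tau,k\tau]$ are the corresponding quantities of step $k$. The following families are bounded uniformly in $\tau$:
$$
\begin{gathered}
\varphi_\tau,\ \hat\varphi_\tau\ \text{ in }L^\infty(0,T;V),\qquad \mu_\tau\ \text{ in }L^2(0,T;V),\\
z_\tau\ \text{ in }L^\infty(0,T;H)\cap L^2(0,T;V),\\
F_1(\varphi_\tau),\ \sigma_\tau,\ \eta(\sigma_\tau)\ \text{ in }L^\infty(0,T;L^1(\Omega)),\qquad \hat\kappa_\tau\sigma_\tau^p\ln\sigma_\tau\ \text{ in }L^1(Q).
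\end{gathered}\tag{13}
$$

Since $\sigma_\tau\le z_\tau^2$, (T4) bounds $\sigma_\tau$ in $L^{1+2/d}(Q)$. If $\min\kappa>0$, then (13) also bounds it in $L^p(Q)$. Applying (5) to (10), we get uniform bounds for
$$\sigma_\tau,\ \xi_\tau\ \text{ in }L^q(Q),\qquad \varphi_\tau\ \text{ in }L^q(0,T;W^{2,q}(\Omega)).\tag{14}$$

## 5. Proof of Theorem 1

**Step 1: compactness.** Differentiating $\sigma_\tau=\hat a_\tau z_\tau^2$ gives, at each time,
$$\|\nabla\sigma_\tau\|_1\le2\|z_\tau\|\,\|\nabla z_\tau\|+\chi\|z_\tau\|_4^2\,\|\nabla\hat\varphi_\tau\|\le C\|z_\tau\|_V^2.\tag{15}$$
So $\sigma_\tau$, like $\varphi_\tau$, is bounded in $L^1(0,T;W^{1,1}(\Omega))$. By (13), the flux and the source in (8),
$$J_\tau=2\hat n_\tau\hat a_\tau z_\tau\nabla z_\tau,\qquad b_\tau=\hat\alpha_\tau\sigma_\tau-\hat\kappa_\tau\sigma_\tau^p,$$
are bounded in $L^1(Q)$. So are the flux and the source in (9). Hence
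$$\sum_{k=1}^K\big(\|\sigma^k-\sigma^{k-1}\|_{X^*}+\|\varphi^k-\varphi^{k-1}\|_{X^*}\big)\le C.$$

By (T3), along a subsequence, $(\varphi_\tau,\sigma_\tau)$ converges in $L^1(Q)$ to a pair that we now denote by $(\varphi,\sigma)$. The delayed pair $(\hat\varphi_\tau,\hat\sigma_\tau)$ has the same limit, because translation is continuous in $L^1$ and the first time interval contributes $O(\tau)$.

Passing to a further subsequence, we may assume that these convergences also hold a.e. in $Q$, and in $L^1(\Omega)$ for a.e. $t$. Then $|\varphi|\le1$ and $\sigma\ge0$, and all hatted coefficients converge boundedly a.e.

Put $a=e^{-\chi(1-\varphi)}$ and $z=\sqrt{\sigma/a}$. We have $z_\tau^2=\sigma_\tau/\hat a_\tau\to z^2$ in $L^1(Q)$. Since $|z_\tau-z|^2\le|z_\tau^2-z^2|$, it follows that $z_\tau\to z$ in $L^2(Q)$. By (13) and (14), we may also assume
$$
\begin{gathered}
z_\tau\rightharpoonup z\ \text{ and }\ \mu_\tau\rightharpoonup\mu\quad\text{in }L^2(0,T;V),\\
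\xi_\tau\rightharpoonup\xi\quad\text{in }L^q(Q),\qquad \varphi_\tau\rightharpoonup\varphi\quad\text{in }L^q(0,T;W^{2,q}(\Omega)).
\end{gathered}
$$
The limits inherit the bounds (13) and (14), by weak lower semicontinuity and Fatou's lemma.

The chain rule for $\sigma=az^2$ and $\sqrt\sigma=\sqrt a\,z$ gives
$$\nabla\sigma-\chi\sigma\nabla\varphi=2az\nabla z,\qquad 2\nabla\sqrt\sigma-\chi\sqrt\sigma\,\nabla\varphi=2\sqrt a\,\nabla z\in L^2(Q).\tag{16}$$
As in (15), both $\sigma\nabla\varphi$ and $\nabla\sigma$ lie in $L^1(Q)$. This proves (a), except for the time derivatives.

**Step 2: the equations.** The equation and the boundary condition in (10) are linear, so they pass to the limit. Lemma 2 gives $\xi\in\partial F_1(\varphi)$. This proves the second line of (1) and $\partial_\nu\varphi=0$.

For measurable $B\subset Q$ and $L>1$, (13) gives
$$\iint_B\hat\kappa_\tau\sigma_\tau^p\le CL^p|B|+\frac C{\ln L}.$$
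By Vitali's theorem, $b_\tau\to b(\varphi,\sigma)$ in $L^1(Q)$.

Let $t_\tau=\tau\lceil t/\tau\rceil$. Summing (8) over the steps up to $t_\tau$ gives
$$\int(\sigma_\tau(t)-\sigma^0)w=\int_0^{t_\tau}\!\!\int(b_\tau w-J_\tau\cdot\nabla w)\qquad(w\in X).$$
In the flux term, $\mathbf 1_{(0,t_\tau)}\hat n_\tau\hat a_\tau z_\tau$ converges strongly in $L^2(Q)$, while $\nabla z_\tau$ converges weakly. Using (16), we obtain, for a.e. $t$ and all $w\in X$,
$$\int(\sigma(t)-\sigma_0)w=\int_0^t\!\!\int\big(bw-n(\nabla\sigma-\chi\sigma\nabla\varphi)\cdot\nabla w\big).$$
In the same way, (9) gives, for a.e. $t$ and all $v\in V$,
$$\int(\varphi(t)-\varphi_0)v=\int_0^t\!\!\int(Sv-m\nabla\mu\cdot\nabla v).$$

These identities say that $\sigma-\sigma_0$ is the indefinite integral of a function in $L^1(0,T;X^*)$, and that $\varphi-\varphi_0$ is the indefinite integral of a function in $L^2(0,T;V^*)$. They therefore give the time regularity in (a), equations (2) and (3), and both initial conditions for the continuous representatives. Parts (a) and (b) are proved.

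**Step 3: part (c).** Continuity in $\mathcal W_q^*$ follows from continuity in $X^*$ by restriction. Since $0\le N\le M\sigma$ and $|n_1|\le M\sigma$, part (a) and (T5) show that, for a.e. $t$,
$$N(\varphi,\sigma)\in W^{1,1}(\Omega)\cap L^q(\Omega),\qquad \nabla\big(N(\varphi,\sigma)\big)=n\nabla\sigma+n_1\nabla\varphi.$$
Smooth functions on $\overline\Omega$ are dense in $W^{1,1}(\Omega)\cap L^q(\Omega)$, so Green's formula gives
$$\int n\nabla\sigma\cdot\nabla w=-\int N\Delta w-\int n_1\nabla\varphi\cdot\nabla w\qquad(w\in\mathcal W_q).$$
Insert this in (3) with $w=w(t)$ and integrate by parts in time. The result is (4).

**Step 4: part (d).** If $q=2$, then $\sigma\in L^2(Q)$ and $\varphi\in L^2(0,T;H^2(\Omega))$. Since $|\varphi|\le1$, (T4) gives $\nabla\varphi\in L^4(Q)$. Thus $\sqrt\sigma\,\nabla\varphi\in L^2(Q)$, and (16) gives $\sqrt\sigma\in L^2(0,T;V)$. ∎
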